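\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{claim}{Claim}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Z}{\mathsf{Z}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\BDD}{\mathrm{BDD}}
\newcommand{\CBDD}{\mathrm{CBDD}}
\newcommand{\CZDD}{\mathrm{CZDD}}
\newcommand{\ECDD}{\mathrm{ECDD}}
\newcommand{\cnode}[4]{\langle #1 : #2 \rightarrow #3, #4\rangle}

\begin{document}

\title{Optimal Chain Reduction for Decision Diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bryant showed that a chain-reduced ZDD (CZDD) is within a factor 2 of the corresponding BDD, and a chain-reduced BDD (CBDD) within a factor 3 of the CZDD. We replace both constants by 1, using a single canonical representation that is never larger than the BDD, ZDD, CBDD, or CZDD of any set of functions. Its nodes hold two pointers, three levels, and a constant number of bits. A binary operation takes time bounded by a constant times the product of the argument sizes, whatever the number of variables. Both the ratio and the number of levels are optimal among all two-pointer representations that share nodes through a unique table. In particular, ratio 1 is impossible with Bryant's two levels per node, and his factor 2 is the best possible for two-level representations that are never larger than CZDDs. With a few more levels per node, the construction is also never larger than tagged BDDs, or than edge-rule diagrams with complement and swap flags.
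\end{abstract}

\section{Introduction}

Reduced ordered binary decision diagrams (BDDs) \cite{bryant86} and zero-suppressed diagrams (ZDDs) \cite{minato93} each omit one kind of linear chain. Bryant's CBDDs and CZDDs \cite{bryant17} compress the other kind as well, by storing two levels in each node. This paper asks whether one representation can match all four, and how large its nodes must be.

Fix an ordering of $n$ variables. For a set $F$ of Boolean functions, let $T(F)$ be the number of nonleaf nodes in their shared representation of type $T$. Bryant's results can be written as
\begin{align*}
\CBDD(F) &\le \BDD(F), & \CBDD(F) &\le 3\,\CZDD(F)+O(|F|),\\
\CZDD(F) &\le \mathrm{ZDD}(F), & \CZDD(F) &\le 2\,\BDD(F)+O(|F|).
\end{align*}
The constants 3 and 2 are tight for these types.

Other work places reduction rules on edges. Tagged BDDs (TBDDs) \cite{tbdd} allow a don't-care chain followed by a zero chain. Zhong et al.\ \cite{zhong} study both orders of these rules for sentential diagrams. ESRBDDs \cite{esr} allow one of three rules on each edge, and their worst-case sizes are compared with those of the chained types in \cite{esr}. CESRBDDs \cite{cesr} and RexBDDs \cite{rex} add further rules and flags. These types already combine the compaction of plain BDDs and ZDDs, and we claim no novelty for that. We will see, however, that none of them matches both CBDDs and CZDDs. The $\lambda$DDs of Thibault and Ghorbal \cite{ldd}, and the XBDDs of Gan et al.\ \cite{xbdd}, save nodes by using edge labels of up to $\Theta(n)$ bits. The title of a recent paper of Choi and Miner \cite{unchained} suggests that it is also related. We have not been able to consult it, and make no comparison with it.

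We introduce \emph{edge-chained decision diagrams} $\ECDD_k$, one type for each fixed $k\ge1$. They are canonical, and a node holds at most two pointers, $2k-1$ levels, and $O(k)$ further bits. For every $F$ we show
\begin{align}
\ECDD_k(F) &\le \min\{\CBDD(F),\CZDD(F)\} && (k\ge2), \label{eq:main}\\
\ECDD_1(F) &\le 2\min\{\CBDD(F),\CZDD(F)\}. \label{eq:one}
\end{align}
Moreover, let $G$ be any diagram for $F$, reduced or not, whose edges each carry at most $r$ runs of reduction rules (see Section~\ref{sec:background}), and let $|G|$ be its number of nonleaf nodes. Then
\begin{align}
\ECDD_k(F) &\le |G| && (k\ge 2r-1). \label{eq:runs}
\end{align}
Thus $\ECDD_2$, with three levels per node, is never larger than a BDD, ZDD, CBDD, CZDD, or ESRBDD. The type $\ECDD_3$ is in addition never larger than a TBDD. As in \cite{bryant17}, these comparisons exclude complement edges, which we treat in Section~\ref{sec:complement}.

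One would like Equation~\ref{eq:main} to hold with only two levels per node. This is impossible. Consider any shared two-pointer representation whose nodes have room for $\lambda\ge1$ levels, with no restriction on what the nodes mean. If it has ratio $\alpha$ against BDDs and ratio $\beta$ against CZDDs, in the sense of Section~\ref{sec:lower}, then
\begin{gather}
\alpha\ge1,\qquad \beta\ge\max\{1,\,2/\lambda\}, \label{eq:easy}\\
\alpha+(\lambda+2)\beta\ \ge\ 6. \label{eq:lower}
\end{gather}
Equation~\ref{eq:lower} is an equality for $\ECDD_2$, where $(\alpha,\beta,\lambda)=(1,1,3)$, and also for CZDDs, where $(\alpha,\beta,\lambda)=(2,1,2)$. Hence \emph{three levels per node are necessary and sufficient for ratio 1}. By Equation~\ref{eq:easy}, no fixed number of levels gives a smaller ratio, and the factor 2 in Equation~\ref{eq:one} is optimal for one level.

The following sections define ECDDs, derive Equations \ref{eq:main}--\ref{eq:lower}, and extend the \textsc{apply} algorithm. The paper ends with complement edges and some open questions.

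\section{Chained and Edge-Labeled Diagrams}
\label{sec:background}

A function of \emph{level} $l$ is a Boolean function of $x_l,\dots,x_n$. We regard the level as part of the function. The two functions of level $n+1$ are the \emph{leaves}. Any other function is a pair $h=(h_0,h_1)$ of cofactors of the next level. We write $\zero$ and $\one$ for the constants of any level. Members of $F$ have level 1, and their \emph{subfunctions} are obtained by taking cofactors zero or more times.

Following the viewpoint of \cite{ldd}, we describe reduction rules by operators that put a new variable above a function $v$:
\begin{gather*}
\X(v)=(v,v),\qquad \Z(v)=(v,\zero),\qquad \U(v)=(\zero,v),\\
\R(v)=(v,\X(v_1)),\qquad \A(v)=(\X(v_0),v).
\end{gather*}
The last two require that $v$ not be a leaf. They replace the top variable of $v$ by its \textsc{or}, respectively its \textsc{and}, with the new variable.

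The nonleaf nodes of the BDD are the subfunctions with $h_0\ne h_1$. Those of the ZDD are the subfunctions with $h_1\ne\zero$. Bryant's chained node $\cnode{t}{b}{g}{f}$ spans levels $t$ to $b$ and has high child $g$ and low child $f$. It denotes the level-$t$ function $\R^{b-t}((f,g))$ in a CBDD, and $\X^{b-t}((f,g))$ in a CZDD.

\begin{claim}\label{cl:nodes}
Let $h$ be a nonleaf subfunction of $F$.
\begin{enumerate}
\item[(a)] If $h_0\ne h_1$, and $h$ is in $F$ or is a cofactor of a subfunction $p\ne\R(h)$, then a node of the CBDD denotes $h$.
\item[(b)] If $h_1\ne\zero$, and $h$ is in $F$ or is a cofactor of a subfunction $p\ne\X(h)$, then a node of the CZDD denotes $h$.
\end{enumerate}
\end{claim}

\begin{proof}
Chain reduction absorbs an edge into $h$ only if the source of the edge is $\R(h)$, for a BDD, or $\X(h)$, for a ZDD. Any other edge or root pointer into $h$ ends up at a chained node denoting $h$. If $h\in F$, we have a root pointer. If $p$ is a node of the unchained diagram, its edge to $h$ is not absorbed. If it is not, then $p$ is skipped by an edge or root pointer into $h$, and that is not absorbed either.
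\end{proof}

An \emph{$r$-run diagram} is an ordered decision diagram in which each edge and each root pointer carries a word over $\{\X,\Z,\U,\R,\A\}$. The word has one symbol per skipped level and at most $r$ runs of equal symbols. An edge with word $L_1\cdots L_m$ into a node denoting $v$ denotes $L_1(\cdots L_m(v)\cdots)$. We say that the functions given by the nonempty suffixes of the word lie \emph{inside} the edge. A node denotes the pair of functions denoted by its two edges.

BDDs, ZDDs, and ESRBDDs are 1-run diagrams, and TBDDs are 2-run diagrams. CBDDs and CZDDs become 2-run diagrams of the same size when the chain of each node is moved onto its incoming edges.

\section{Chain Patterns and Segments}

The \emph{letter} of $h$ is the first operator $L$ in the list $\X,\Z,\U,\R,\A$ such that $h=L(v)$ for some $v$. This $v$ is a cofactor of $h$, which we call the \emph{successor} $\sigma h$. A nonleaf function with no letter is a \emph{core}. The definitions give the following facts.
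\begin{itemize}
\item Every operator maps $\zero$ to $\zero$, which has letter $\X$.
\item For $v\ne\zero$, the letters of $\X(v)$, $\Z(v)$, $\U(v)$ are $\X$, $\Z$, $\U$.
\item $\R(v)$ has letter $\X$ if $v$ does, $\Z$ if $v$ does, and $\R$ otherwise.
\item $\A(v)$ has letter $\X$ if $v$ does, $\U$ if $v$ does, and $\A$ otherwise.
\end{itemize}
In all cases $\sigma(L(v))=v$, and the functions $L(v),L^2(v),\dots$ share one letter.

The \emph{descent} of $h$ is the sequence $h,\sigma h,\sigma^2h,\dots$, which ends at a core or a leaf. We divide its letters into \emph{segments}, working from the bottom. A segment takes one letter unconditionally, followed by the longest available run of equal letters above it.

Formally, a function $h$ with a letter \emph{opens} a segment in two cases: when $\sigma h$ is a core or leaf, and when $\sigma h$ does not open a segment and has a different letter from $h$. The \emph{depth} of $h$ is the number of opening functions in its descent. These notions depend on $h$ alone. We will often use the following property.
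\begin{quote}
$(*)$\quad If $h$ opens a segment and $\sigma h$ has a letter, then the two letters differ, and $\sigma h$ and $\sigma^2h$ belong to the same segment.
\end{quote}
Read from the top, a segment has the form $L^iM$ with $i\ge0$. It is determined by $L$, $M$, and its range of levels.

\section{Generating ECDDs}

Fix $k$, and put $d=\lceil (k+1)/2\rceil$ and $e=\lfloor (k+1)/2\rfloor$, so that $d+e-1=k$. We break descents after every $d$ segments, but use a break only when at least $e$ segments lie above it.

Let $h$ have depth $D$. Its \emph{anchor} is the first function in its descent whose depth equals the largest multiple of $d$ not exceeding $\max(D-e,0)$. The \emph{handle} of $h$ consists of the segments above the anchor and a pointer to the anchor. It has at most $k$ segments, and at least $e$ if the anchor has positive depth. Besides the leaves, there are two kinds of node.
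\begin{description}
\item[Core:] The node for a core $u$ stores its level and the handles of $u_0$ and $u_1$.
\item[Cut:] The node for a function $u$ whose depth $D$ is a positive multiple of $d$ stores its level, its top $d$ segments, and a pointer to the first function of depth $D-d$ in its descent.
\end{description}
The top level of a handle is known from its context, and the bottom level from its target. It therefore needs at most $k-1$ level fields. A core needs at most $2k-1$, and a cut needs $d\le 2k-1$.

Handles and nodes are determined by the functions they represent, and determine those functions in turn. So if nodes are kept in a unique table, two functions of the same level are equal exactly when their handles are equal. The $\ECDD_k$ of $F$ consists of the nodes reachable from the handles of its members.

For example, the set $\{0001,0011,0101,0111,1000\}$ used in \cite{bryant17} is the core $(\X\X\U(\one),\,\Z\Z\Z(\one))$. Its ECDD has one nonleaf node, its CZDD has two, and its CBDD has three.

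To count nodes in general, define the \emph{entries} of $F$ inductively. Members of $F$ are entries, and if the descent of an entry ends at a core, both cofactors of the core are entries. A \emph{trail} is the descent of an entry, and a function on a trail is \emph{visited}. The nonleaf nodes of the ECDD are then exactly:
\begin{itemize}
\item the visited cores;
\item for each positive multiple $D$ of $d$, and each trail whose entry has depth at least $D+e$, the first function of depth $D$ on that trail.
\end{itemize}
None of these is $\zero$, because a descent containing $\zero$ consists of zero functions and has at most one segment.

\section{Size Ratio Bounds}
\label{sec:size}

We begin with Equations \ref{eq:main} and \ref{eq:one}. Let $u$ be a nonleaf ECDD node of depth $D$. Its \emph{territory} consists of $u$ and all functions of depth $D+1$ whose descent first reaches depth $D$ at $u$. Every function lies in at most two territories. If $k\ge2$, then $d\ge2$ and territories are disjoint. Both equations therefore follow from the next claim.

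\begin{claim}
Every territory contains a function denoted by a CBDD node, and one denoted by a CZDD node.
\end{claim}

\begin{proof}
Let $y_0,y_1,\dots$ be a trail that makes $u=y_j$ a node. If $j=0$, then $u$ is both a core and an entry, and Claim~\ref{cl:nodes} applies to $u$. Otherwise, let $y_i,\dots,y_{j-1}$ be the segment just above $u$ on this trail. All of $y_i,\dots,y_j$ are nonzero and lie in the territory. By $(*)$, $y_{j-1}$ and $y_j$ do not share a letter. Also by $(*)$, if $i>0$, then $y_{i-1}$ and $y_i$ have different letters and $i+1\le j-1$.

For the CBDD, call $y_m$ \emph{exposed} if $m=0$ or $y_{m-1}\ne\R(y_m)$. Suppose $y_i$ is not exposed. Then $\R(y_i)$ and $y_i$ have different letters, so $y_i$ has letter $\U$ or $\A$. Such a function is not of the form $\R(v)$, and hence $y_{i+1}$ is exposed. In either case some $y_m$ with $i\le m\le j-1$ is exposed.

Starting at $y_m$, take the first function that does not have letter $\X$. It occurs no later than $y_j$. It is exposed, because $\R(v)$ has letter $\X$ only when $v$ does. Claim~\ref{cl:nodes}(a) applies to it.

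For the CZDD, call $y_m$ exposed if $m=0$ or $y_{m-1}$ does not have letter $\X$. If $y_i$ is not exposed, then its own letter is not $\X$, and $y_{i+1}$ is exposed. Starting at the exposed function, take the first one that does not have letter $\Z$. It occurs no later than $y_j$ and is exposed. Since it is nonzero, its high cofactor is nonzero, and Claim~\ref{cl:nodes}(b) applies.
\end{proof}

Next we derive Equation~\ref{eq:runs}. Let $G$ be an $r$-run diagram for $F$ with $k\ge2r-1$, so that $r\le e\le d$. Since $\sigma(L(v))=v$, induction on levels shows that each visited function is denoted by a node of $G$ or lies inside an edge. (Here root pointers count as edges.) A core cannot lie inside an edge, so we charge each visited core to a node denoting it.

Let $u$ be a cut of depth $D$. On a trail that makes $u$ a node, let $w$ be the function of depth $D+e$ that opens its segment. By $(*)$, the letters of $w,\sigma w,\dots,u$ form at least $e+1>r$ runs. If no node of $G$ denoted any of these functions, they would all lie inside one edge, and their letters would form at most $r$ runs. So a node denotes one of them, say $h$, and we charge $u$ to that node.

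The function $h$ has a letter, so its node is not charged by a core. Also, $h$ determines $u$. Indeed, $w$ opens a segment and, by $(*)$, $u$ does not. The depth of $\sigma h$ therefore lies between $D$ and $D+e-1$, which determines the multiple $D$ of $d$. Then $u$ is the first function of depth $D$ in the descent of $h$. No node is charged twice, and Equation~\ref{eq:runs} follows.

No constant bounds hold in the other direction. Consider
\[
\mathrm{ITE}(x_1\vee\dots\vee x_{n-2},\ x_{n-1},\ x_n).
\]
It has one nonleaf ECDD node and three CBDD nodes. At each of the first $n-2$ levels it has a subfunction with two distinct nonconstant cofactors. Its BDD, ZDD, CZDD, TBDD, and ESRBDD thus have at least $n-2$ nodes. In particular, TBDDs are not within a constant factor of CBDDs. When $\vee$ is replaced by $\wedge$, the ECDD still has one node. The CBDD now needs at least $n-2$ as well, since none of the corresponding subfunctions has the form $\R(v)$.

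\section{Node Width Bounds}
\label{sec:lower}

A \emph{shared representation} $T$ specifies, for each $n$, a set of labels and a set of tags. A node is one of two leaves, or a triple consisting of a label and two previously formed nodes. Equal triples are the same node. The representation maps functions injectively to pairs consisting of a tag and a root node. Let $S(f)$ be the set of nonleaf nodes reachable from the root of $f$. Put $S(F)=\bigcup_{f\in F}S(f)$ and $T(F)=|S(F)|$.

We say that $T$ has \emph{width} $\lambda$ if it has at most $n^{\lambda+o(1)}$ labels and, for large $n$, at most $n^\eta$ tags for some constant $\eta$. It has \emph{ratios} $\alpha$ and $\beta$ if there is a constant $\kappa$ such that, for all large $n$ and all $F$,
\[
T(F)\le\alpha\,\BDD(F)+\kappa|F|,\qquad T(F)\le\beta\,\CZDD(F)+\kappa|F|.
\]
Information on an edge counts as part of the label of its source. Thus ESRBDDs, CESRBDDs, and RexBDDs have width 1, so that Equation~\ref{eq:easy} gives them $\beta\ge2$. CBDDs and CZDDs have width 2, and $\ECDD_k$ has width $2k-1$. It is essential to consider sets of functions: for a single function one could simply store the smaller of its two chained diagrams.

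The bound $\lambda\beta\ge2$ is a direct count. For fixed $W$ there are $\Theta(n^{2W})$ CZDDs consisting of $W$ nodes joined by low edges, with all high edges going to $\one$ and the last low edge to $\zero$. Under $T$, each has at most $\beta W+\kappa$ nodes. Hence $2W\le\lambda(\beta W+\kappa)+\eta$, and we let $W$ grow.

The idea behind Equation~\ref{eq:lower} is as follows. A level describing the chain above a node $c$ can be stored with $c$ or with its parent. The first choice duplicates $c$ in cases where a BDD does not. The second needs a third field in the parent, whose own chain may already use two. We must show that every representation faces this choice.

\subsection{Random Combs}

Fix integers $W\ge2$ and $s>\eta+2W\lambda$. All quantities other than $n$ stay fixed as $n\to\infty$. Choose $5W$ disjoint bands of $\nu=\Theta(n)$ levels each, and a level $\ell$, in the order
\[
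I_1<J_1<\dots<I_W<J_W<K_1<\dots<K_W<\ell<H_1<\dots<H_{2W}<n.
\]
An \emph{atom} is a level $u_j\in I_j$, $v_j\in J_j$, or $t_j\in K_j$, or a \emph{base function} $g_i$. A base function $g_i$ has level $\ell+1$ and is the conjunction of $x_n$ with $s$ distinct variables from $H_i$. It has $s+1$ nodes as a BDD or CZDD, and there are $\Theta(n^s)$ choices for it.

From these atoms we form CZDD nodes, for $1\le j\le W$:
\begin{align*}
c_j&=\cnode{t_j+1}{\ell}{g_{2j}}{g_{2j-1}},\\
p_j&=\cnode{u_j}{v_j}{c_j}{p_{j+1}},\\
q_j&=\cnode{t_{j-1}+1}{t_j}{c_j}{q_{j+1}}.
\end{align*}
Here $t_0=0$ and $p_{W+1}=q_{W+1}=\zero$. The function with root $p_1$ is a \emph{sparse comb}. The function with root $q_1$ is a \emph{dense comb}, and has no atoms $u_j,v_j$. Both diagrams are reduced, so within either kind different atoms give different functions.

In a dense comb, only edges to $\zero$ skip levels. Its BDD is therefore obtained by keeping just the bottom level of each node. In particular, the BDD node for $c_j$ does not depend on $t_j$.

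A \emph{random comb} has independent uniform atoms. By the ratio $\beta$, the size $|S(f)|$ is bounded over all combs $f$, independently of $n$.

Let $\gamma$ be a set of at most three atoms of a comb. A node is \emph{popular} for $\gamma$ if it is a leaf, or if
\[
\Pr[\,\text{the node is in }S(f)\mid f\text{ has the atoms }\gamma'\,]\ \ge\ 1/\log n
\]
for some $\gamma'\subseteq\gamma$ and for a random comb $f$ of one of the two kinds. Only $O(\log n)$ nodes are popular for $\gamma$, and their children are also popular for $\gamma$.

The \emph{coarse groups} of a comb are the $W$ triples $\{g_{2j-1},g_{2j},t_j\}$. Its \emph{fine groups} are the $2W$ singletons $\{g_i\}$. A node of $S(f)$ is \emph{coarse-rare} for $f$ if it is popular for none of the coarse groups of $f$. We define \emph{fine-rare} likewise.

\begin{claim}\label{cl:rare}
With probability $1-o(1)$, a random comb has at least $W-1$ coarse-rare nodes and at least $2W-1$ fine-rare nodes.
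\end{claim}

\begin{proof}
Let $m\in\{W,2W\}$ be the number of groups, and suppose $f$ has $x\le m-2$ rare nodes. Consider the root pointer and the $2x$ pointers leaving rare nodes. Every rare node is the target of one of these. So at most $x+1\le m-1$ of them lead to popular nodes. We can thus omit one group such that each of these popular targets is popular for one of the remaining groups.

Fix the index of the omitted group and the atoms of the remaining groups. A function $f$ as above is then determined by its tag, $x$ labels, and $2x+1$ pointers with $O(\log n)$ choices each. This leaves at most $n^{\eta+2W\lambda+o(1)}$ possibilities. But $f$ is still uniform over $\Omega(n^s)$ functions, since the omitted group contains a base function. The probability is $o(1)$, and we sum over the $m$ indices.
\end{proof}

\subsection{Families of Combs}

We construct families $Q_a$ of dense combs and $P_{a,b}$ of sparse combs, for $1\le a,b\le W$. They will reuse atoms heavily, although any two combs have little in common. We use a standard design twice. For a prime $\pi\ge M$, the $\pi^2$ lines
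\[
\{(j,\,z+jy):1\le j\le M\}\subseteq\{1,\dots,M\}\times\mathbb{F}_\pi
\]
meet pairwise in at most one point, and the lines of each slope $y$ partition the points.

First take $M=W$ and a prime $\pi_1\ge W+W^2$. Call the points \emph{sites}, and give each family its own slope. A site with first coordinate $j$ has two \emph{slots}, for base functions $g_{2j-1}$ and $g_{2j}$.

Then take $M=2W\pi_1$, the number of slots, and a prime $\pi_2\ge\max\{M,\,2W(s+1)\}$. To each point $(i,z)$ attach an independent random base function from the band required by slot $i$. For each line of this second design, make a copy of the first design and fill its slots with the base functions on the line. There are now $N=W\pi_1\pi_2^2$ sites and $2N/\pi_2$ base atoms. The latter occupy at most $N/W$ BDD or CZDD nodes.

Give each site with first coordinate $j$ independent uniform levels $t^1,\dots,t^W\in K_j$. A family has one comb for each line of its slope in each copy, making $N/W$ combs. A comb in $Q_a$ or $P_{a,b}$ takes its base functions and the levels $t^a$ from the sites on its line. Sparse combs draw fresh atoms $u_j,v_j$. Write $Q'_a=\bigcup_{a'\ne a}Q_{a'}$.

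\begin{claim}\label{cl:private}
With probability $1-o(1)$, no coarse-rare node of a comb in these families belongs to $S(f')$ for another comb $f'$ in them, and no fine-rare node of a comb in $Q_a$ belongs to $S(f')$ for another $f'\in Q_a$.
\end{claim}

\begin{proof}
Two combs $f,f'$ in the same copy share at most one site, and none if they are in the same family. Two combs in different copies share at most one atom, a base function. So their shared atoms lie within one coarse group, and within one fine group if both are in $Q_a$.

Given the atoms of $f$, the comb $f'$ is a random comb conditioned on the shared atoms. Each rare node in question therefore lies in $S(f')$ with probability less than $1/\log n$. The numbers of nodes and of pairs are bounded.
\end{proof}

Let $E_{a,b}$ be the set of nodes that are coarse-rare for some member of $P_{a,b}$, and let
\[
Y_{a,b}=S(P_{a,b})\setminus\bigl(E_{a,b}\cup S(Q'_a)\bigr).
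\]

\begin{claim}\label{cl:info}
With probability $1-o(1)$, we have $\lambda|E_{a,b}|+|Y_{a,b}|+\eta N/W\ge3N$ for all $a,b$.
\end{claim}

\begin{proof}
Fix $a,b$. Condition on all base functions and on all levels $t^{a'}$ with $a'\ne a$. This fixes $S(Q'_a)$. Each site still contributes three independent levels $u,v,t^a$ to $P_{a,b}$. As an indexed family, $P_{a,b}$ is thus uniform over $\nu^{3N}$ outcomes.

We count the outcomes with $|E_{a,b}|=x$ and $|Y_{a,b}|=y$. A node of $Y_{a,b}$ is popular for the coarse group of some site. It is specified by the site, its level $t^a$, and one of $O(\log n)$ indices. A node of $E_{a,b}$ is specified by a label and two pointers. Each of the $N/W$ combs is specified by a tag and a pointer. All these pointers go to leaves or into $E_{a,b}\cup Y_{a,b}\cup S(Q'_a)$, which has bounded size.

There are therefore at most $n^{\lambda x+y+\eta N/W+o(1)}$ such outcomes. If $\lambda x+y+\eta N/W<3N$, their total probability is $o(1)$. There are only boundedly many such pairs $(x,y)$.
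\end{proof}

\subsection{Deriving the Bound}

For large $n$, fix an outcome in which Claims \ref{cl:private} and \ref{cl:info} hold and every comb satisfies Claim~\ref{cl:rare}. Write $\lesssim$ for an inequality that holds up to an additive $O(N/W)$, with a constant depending only on $\alpha,\beta,\kappa,\lambda,\eta$.

The $N$ combs of $\bigcup_aQ_a$ have at most $WN+N+N/W$ BDD nodes, since they need only one node $c_j$ per site. The $W$ sets $S(Q_a)\setminus S(Q'_a)$ are disjoint. So we can choose $a$ such that $Q=Q_a$ and $Q'=Q'_a$ satisfy
\begin{equation}\label{eq:s1}
|S(Q)\setminus S(Q')|\lesssim\alpha N.
\end{equation}
Similarly, $\bigcup_bP_{a,b}$ has at most $WN+N+N/W$ CZDD nodes. The sets $E_{a,b}$ are disjoint by Claim~\ref{cl:private}. So we can choose $b$ such that, dropping the subscripts from $P_{a,b}$, $E_{a,b}$, and $Y_{a,b}$,
\begin{equation}\label{eq:s2}
|E|\lesssim\beta N.
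\end{equation}
The families $P$ and $Q$ use the same CZDD nodes $c_j$, which gives
\begin{equation}\label{eq:s3}
|S(P)\cup S(Q)|\lesssim3\beta N.
\end{equation}
Counting first the fine-rare and then the coarse-rare nodes of the combs in $Q$, we obtain from Claims \ref{cl:rare} and \ref{cl:private}
\begin{equation}\label{eq:s4}
2N\lesssim|S(Q)|,\qquad N\lesssim\bigl|S(Q)\setminus\bigl(S(Q')\cup S(P)\bigr)\bigr|.
\end{equation}
Both $\BDD(Q)$ and $\CZDD(Q)$ are at most $2N+N/W$. As $W$ grows, the first of these inequalities gives $\alpha,\beta\ge1$, which completes Equation~\ref{eq:easy}.

A node of $S(P)\setminus S(Q')$ lies either outside $S(Q)$ or inside it. Equations \ref{eq:s3} and \ref{eq:s4} bound the number of the first kind, and Equations \ref{eq:s1} and \ref{eq:s4} bound the second. Since $E$ is disjoint from $S(Q')$,
\[
|E|+|Y|=|S(P)\setminus S(Q')|\lesssim(3\beta-2)N+(\alpha-1)N.
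\]
Claim~\ref{cl:info} and Equation~\ref{eq:s2} now give
\[
3N\lesssim(\lambda-1)|E|+\bigl(|E|+|Y|\bigr)\lesssim\bigl(\alpha+(\lambda+2)\beta-3\bigr)N.
\]
Dividing by $N$ and letting $W$ grow proves Equation~\ref{eq:lower}.

\section{Operating on ECDDs}

We extend \textsc{apply} \cite{bryant86} using Bryant's idea of splitting on a range of levels \cite{bryant17}, but with three cofactors in place of two. Fix $k$, and count each access to the unique table or to a complete computed cache as one step. We show that any binary Boolean operation on $f$ and $g$ takes
\begin{equation}\label{eq:time}
O\bigl((\ECDD_k(f)+1)(\ECDD_k(g)+1)\bigr)
\end{equation}
steps, with a constant independent of $n$.

\paragraph{Changing a run.}
From the handle of $v$ we obtain that of $L^j(v)$ in constant time. The new letters are all equal, so they either join the top segment or form one new segment. If this makes $k+1$ segments, the lowest $d$ are replaced by a pointer to a cut.

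Conversely, the leading run of letters lies within the top segment, so any number of its letters can be removed in constant time. If this leaves $e-1$ segments and a pointer to a cut, we append the segments of the cut and take over its pointer. Both operations produce the canonical handle.

\paragraph{Splitting.}
If $h$ has letter $L$, write $h=L^j(v)$, where $j$ is the length of the leading run of letters in its descent. We call $j$ the \emph{reach} of $h$, and $(L,v)$ its \emph{class}. A core has reach 1 and forms a class by itself. Each call has two arguments of the same level. If they are leaves, we evaluate the operation. Otherwise, after checking the cache, we split on the next $m$ variables, where $m$ is the smaller of the two reaches.

\paragraph{Cofactoring.}
An argument depends only on whether these variables are all 0, all 1, or mixed. The mixed case is absent when $m=1$. The cofactors of a core are stored in its node. For $h=L^j(v)$, with $h'=L^{j-m}(v)$, they are as follows.
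\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$L$ & All 0 & Mixed & All 1\\
\hline
$\X$ & $h'$ & $h'$ & $h'$\\
$\Z$ & $h'$ & $\zero$ & $\zero$\\
$\U$ & $\zero$ & $\zero$ & $h'$\\
$\R$ & $h'$ & $\X^{j-m+1}(v_1)$ & $\X^{j-m+1}(v_1)$\\
$\A$ & $\X^{j-m+1}(v_0)$ & $\X^{j-m+1}(v_0)$ & $h'$\\
\hline
\end{tabular}
\end{center}
In row $\R$, the function $v$ is a core or has letter $\U$ or $\A$, so $v_1$ is stored or equals $\sigma v$. In row $\A$, it is a core or has letter $\Z$ or $\R$, so $v_0$ is stored or equals $\sigma v$. Every entry can therefore be computed in constant time.

\paragraph{Combining.}
To form the handle of a pair, we test it against the five operators in order, using one-variable cofactors and equality of handles. We then add the letter found, or look up a core if there is none. Let the recursive calls return $w_0$, $w_*$, and $w_1$ for the three columns. The result is $(w_0,w_1)$ when $m=1$, and otherwise
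\[
\Bigl(\R^{m-2}\bigl((w_0,w_*)\bigr),\ \A^{m-2}\bigl((w_*,w_1)\bigr)\Bigr).
\]
This also takes constant time.

\paragraph{Counting calls.}
The class of an argument determines the level at which its reach ends. A pair of classes thus determines the level of the recursive calls and, by the table, their arguments. If the subfunctions of $f$ and $g$ fall into $C_f$ and $C_g$ classes, there are at most $1+3C_fC_g$ distinct calls.

Each visited function of $f$ with a letter occurs in a segment of a node or of the root handle. A segment has at most two runs, and all functions in a run have the same class. So the visited functions have $O(\ECDD_k(f)+1)$ classes.

Add to the visited functions the zero functions, the functions $\X^i(v_1)$ for each visited class $(\R,v)$, and the functions $\X^i(v_0)$ for each visited class $(\A,v)$, with $i\ge1$. Since these $v_1$ and $v_0$ are visited, the enlarged set is closed under cofactors. It contains at most one new class for each old one, plus the class of $\zero$. Hence $C_f=O(\ECDD_k(f)+1)$, and Equation~\ref{eq:time} follows.

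\section{Complement Edges}
\label{sec:complement}

Edges may also complement their targets or swap their targets' cofactors \cite{minato90}. Call two functions \emph{equivalent} if they differ only by these operations. A \emph{flagged $r$-run diagram} applies the word on each edge to any function equivalent to its target. Its words may also use $\Z'(v)=(v,\one)$ and $\U'(v)=(\one,v)$.

CESRBDDs are flagged 1-run diagrams. CBDDs with complement edges become flagged 2-run diagrams as in Section~\ref{sec:background}. RexBDDs are also flagged 2-run diagrams, since their rules yield a constant when some, or all, of the skipped variables have a given value. For example, ``all 0 gives $\zero$'' is the word $\R^j\U$.

We define a flagged version of $\ECDD_k$ and show that, \emph{for $k\ge2r+1$, it has no more nonleaf nodes than any flagged $r$-run diagram $G$ for the same functions}. We claim only the size bound for this version, and not Equation~\ref{eq:time}.

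Define letters by the longer list $\X,\Z,\Z',\U,\U',\R,\A,\tilde\R,\tilde\A$, where $\tilde\R(v)$ and $\tilde\A(v)$ are $\R(v)$ and $\A(v)$ with their cofactors swapped. Segments, trails, and cuts are defined as before. Complementation commutes with $\sigma$ and permutes the letters, so it preserves segments and depths. A function equivalent to a core is a core. We store one core per equivalence class and one cut per complementary pair, choosing the lexicographically least truth table, and put flags on the pointers. The result is canonical and still has $2k-1$ levels per node.

Suppose $h=L(v)=L'(v')$ with $v\ne v'$. Then $v'\in\{\zero,\one,\X(v_0),\X(v_1)\}$, and symmetrically for $v$. Neither function depends on its top variable, so $\X(v_0)=\X(v_1)=v$, and likewise for $v'$. Both must be constants, and $h$ is one of the \emph{literals} $(\zero,\one)$ and $(\one,\zero)$.

Except at literals, then, $\sigma(L(v))=v$, and swapping does not change the successor. Induction on levels shows that each nonconstant visited function is equivalent to one denoted by a node of $G$, or lies inside an edge up to complement. (The successor of a literal is constant, so literals do not affect the induction.) Moreover, apart from constants and literals, the functions in one run of an edge word share a letter. For a run of $\R$ this letter is $\X$, $\Z$, $\Z'$, or $\R$. For a run of $\A$ it is $\X$, $\U$, $\U'$, or $\A$. For any other run it is the symbol itself.

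Charge each stored core to an equivalent node of $G$. For a cut $u$ of depth $D$, choose $w$ as in Section~\ref{sec:size}, and consider the descent from $w$ up to but excluding $u$. Constants and literals have depth at most 2, while these functions have depth greater than $D\ge2$. Their letters form at least $e\ge r+1$ runs. So one of them, $h$, is equivalent to the function of a node of $G$, and we charge $u$ to that node.

This node does not denote a core, and it determines $\sigma h$ up to complement. The depth of $\sigma h$ lies between $D$ and $D+e-1$, and $u$ is the first function of depth $D$ in its descent. The node thus determines $u$ up to complement, and no node is charged twice.

\section{Further Work}

The best simultaneous ratio against CBDDs and CZDDs is 2 for one level per node, and 1 for three or more. For two levels, Equations \ref{eq:one} and \ref{eq:lower} place it between $6/5$ and 2, and we have not determined it. Nor do we know whether five levels are needed to match TBDDs as well. The families used for the lower bounds have far more variables than nodes, so it remains open what can be achieved if an additive polynomial in $n$ is allowed.

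We have not implemented ECDDs. Experiments would be needed to see when the saving in nodes outweighs the extra field, and a practical package would also need dynamic variable ordering.

\end{document}
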